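\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\KK{\mathbb K}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\fD{\mathfrak D}
\newcommand\Din{\mathfrak D^{\mathrm{in}}_{u,v}}
\newcommand\DP{\mathfrak D^{\mathbb P^2}_{u,v}}
\newcommand\Db{\operatorname{D}^b(\mathbb P^2)}
\newcommand\Om{\overline{\Omega}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\Ext{\operatorname{Ext}}

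\title{Quiver charts and the scattering diagram of $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousseau proved that the intersection Hodge polynomials of moduli spaces of Bridgeland semistable objects on $\PP^2$ form the scattering diagram generated by the rays of line bundles. We give a short proof of this theorem.

The relevant space of stability conditions is covered by unbounded strips. On each strip, the semistable objects of phase $\frac12$ are the King semistable modules over one Beilinson algebra, for a weight which is an affine function of the point. Wall-crossing becomes a count of block triangular matrices, and the initial rays are found by Serre duality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Kontsevich--Soibelman \cite{KS} and Gross--Siebert \cite{GS} introduced scattering diagrams as a tool for building mirrors. Bridgeland \cite{Br17} showed that semistable representations of a quiver also produce one. Bousseau \cite{Bou} found a geometric counterpart: a diagram $\DP$, drawn on a two-dimensional family $U$ of stability conditions on $\Db$, whose rays carry the intersection Hodge polynomials of the moduli spaces of semistable objects of phase $\frac12$. He identified it with the consistent completion $S(\Din)$ of an explicit set of rays tangent to a parabola.

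\begin{thm}[=Theorem \ref{thm_main}; {\cite[Theorem 0.1]{Bou}}]\label{thm_intro}
The scattering diagrams $\DP$ and $S(\Din)$ are equal.
\end{thm}

This paper gives a simpler proof of Theorem \ref{thm_intro}, for all classes, primitive or not, and with both Hodge variables. It relies on the definitions of \cite{Bou} and on none of its lemmas. The quoted results are the basic properties of stability conditions listed in \S\ref{sec_stab}, Beilinson's equivalence, King's construction of moduli spaces, and Meinhardt's general formula for intersection cohomology (Theorem \ref{thm_meinhardt}). That formula is also an input of \cite{Bou}. Some form of it is unavoidable, because Theorem \ref{thm_intro} contains it for the Kronecker quiver with three arrows (Remark \ref{rem_kronecker}).

\subsection{Structure of the proof of the main result}

We keep the plan of \cite{Bou}: consistency, initial data, uniqueness. A point $\sigma\in U$ is described by two real numbers $a<b$, and we work with the category $\cC_\sigma$ of semistable objects of phase $\frac12$.

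\subsubsection{Consistency}
The main observation is Lemma \ref{lem_heart}. If the phases of a bounded heart lie in $(-\frac12,\frac32)$, then $\cC_\sigma$ is the category of King semistable objects of that heart. This interval has length two, so the condition is weak: the twists of one Beilinson heart satisfy it on open strips which cover all of $U$.

Every local question is then a question about modules over a fixed finite-dimensional algebra, where a module has finitely many classes of submodules. The ingoing and outgoing products at $\sigma$ are the Harder--Narasimhan factorizations of one generating series of $\cC_\sigma$, for two opposite slopes. This removes the motivic Hall algebra of a tilted heart, the control of an interval of phases near a wall, and the results on finiteness of walls used in \cite[\S3]{Bou}. The vanishing of $\Ext^2$, which is quoted there, is proved here in two paragraphs.

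\subsubsection{Initial data}
By Serre duality, $\RHom(\cO(k),-)$ vanishes on $\cC_\sigma$ whenever $b<k<a+3$. If $b-a<1$, this applies to two consecutive integers, and so $\cC_\sigma$ is generated by at most one shifted line bundle. This replaces the region-by-region analysis of \cite[\S4]{Bou}.

\subsubsection{Uniqueness}
We compare two diagrams at a place where they first differ. The monotone quantities which give a meaning to ``first'' are those of \cite[\S5.1]{Bou}. Adding them into one function makes the genealogy of rays and the induction on the order unnecessary.

\subsection{Relations with previous works}

\subsubsection{Later work on the diagram}
Bousseau--Descombes--Le Floch--Pioline \cite{BDLP} extend the diagram to other phases and to the physical central charge. Gross--Rezaee \cite{GR} determine its chambers, generalizing Bousseau's argument for empty triangles. Both build on Theorem \ref{thm_intro}. Mozgovoy \cite{Moz} proves the wall-crossing formula for surfaces with nef anticanonical class by means of Hall algebras.

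\subsubsection{Quiver descriptions}
Moduli spaces of Bridgeland semistable objects on $\PP^2$ are known to be quiver moduli spaces \cite{Oh,ABCH,BMW}. The usual proof fixes a class and moves the stability condition along a numerical wall into a bounded quiver region. Proposition \ref{prop_chart} is a version of this description in which the stability condition does not move and all classes are treated together. Related comparisons of hearts and King weights appear in \cite{Br17,Mai}. The count in \S\ref{sec_wcf} is Reineke's Harder--Narasimhan recursion \cite{Rei}, carried out inside $\cC_\sigma$.

\subsubsection{Vanishing results}
Lemma \ref{lem_ext} is due to C.~Li and X.~Zhao \cite{LZ}, as is the idea of comparing an object with its canonical twist by deforming the stability condition. See also \cite{Moz}, and the Bayer vanishing lemma in \cite[Proposition 5.7]{Li}, where the coordinates $a,b$ are used to compare stability conditions. The first step in the proof of Theorem \ref{thm_initial} is a comparison of phases in the style of the proof of Kodaira vanishing in \cite[\S7]{MS}. L.~Zhao \cite[Lemma 2.2]{Zh} uses the same comparison, with one line bundle, to find empty chambers on del Pezzo surfaces. Applying it to two line bundles is what determines the whole category here.

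\subsection{Plan of the paper}
The two diagrams are defined in \S\ref{sec_S} and \S\ref{sec_P2}, and the quiver charts are built in \S\ref{sec_charts}. Consistency is proved in \S\ref{sec_consistency}, the initial data are computed in \S\ref{sec_initial}, and \S\ref{sec_equality} concludes.

\section{The scattering diagram $S(\Din)$}\label{sec_S}

We recall scattering diagrams in \S\ref{sec_diagrams} and the initial rays in \S\ref{sec_completion}, with the conventions of \cite{Bou}.

\subsection{Scattering diagrams}\label{sec_diagrams}

Let $U=\{(x,y)\in\R^2 \mid x^2+2y>0\}$. For $\sigma=(x,y)\in U$, put
\[ t=\sqrt{x^2+2y}\,,\qquad a=x-t\,,\qquad b=x+t\,. \]
The two tangents from $\sigma$ to the parabola $\partial U$ touch it at the abscissas $a$ and $b$. We write elements of $\Z^2$ as $m=(r,-d)$ and set
\[ \langle m,m'\rangle=3(rd'-r'd)\,,\qquad \varphi_\sigma(m)=2(d-rx)\,.\]
When $\varphi_\sigma(m)>0$, the \emph{slope} of $m$ is $\nu_\sigma(m)=-r/\varphi_\sigma(m)$. Then
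\begin{equation}\label{eq_slope}
\nu_\sigma(m')-\nu_\sigma(m)=\frac{2\langle m,m'\rangle}{3\,\varphi_\sigma(m)\varphi_\sigma(m')}\,.
\end{equation}
Along the line $\tau\mapsto\sigma-\tau m$ we have
\begin{equation}\label{eq_flow}
\partial_\tau x=-r\,,\qquad \partial_\tau\varphi(m)=2r^2\,,\qquad \partial_\tau (t^2)=\varphi(m)\,.
\end{equation}

Let $\KK=\Q(u^{\frac12},v^{\frac12})$ and $w=-(uv)^{\frac12}$. The quantum torus is the algebra $\bigoplus_m\KK z^m$ with product $z^mz^{m'}=w^{\langle m,m'\rangle}z^{m+m'}$. Under the commutator, it is the Lie algebra $\mathfrak g_{u,v}$ of \cite{Bou}.

\begin{defn}\label{def_diagram}
A \emph{ray of class $m$} is a segment $p-[0,T]m$ with $T>0$, or a half-line $p-\R_{\geq0}m$, contained in $\bar U$ and labelled by an element of $\KK z^m$. We require $\varphi_\sigma(m)>0$ at each of its points $\sigma\in U$.

A \emph{scattering diagram} is a collection of rays such that, for every compact $K\subset U$ and every $C>0$, only finitely many rays contain a point $\sigma\in K$ at which their class satisfies $\varphi_\sigma(m)\leq C$.
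\end{defn}

For $\sigma\in U$, let $H_m^\pm(\sigma)$ be the sum of the labels of the rays of class $m$ which contain $\sigma-\tau m$ for all small $\tau$ of sign $\pm$. Thus $+$ means outgoing and $-$ means ingoing. Diagrams with the same functions $H^\pm_m$ are identified; this is the normalization of \cite[\S1.2]{Bou}.

\begin{defn}\label{def_consistent}
Let $\Phi^\pm(\sigma)=\prod_m\exp H_m^\pm(\sigma)$, ordered so that $\pm\nu_\sigma(m)$ decreases from left to right. The diagram is \emph{consistent} if $\Phi^+(\sigma)=\Phi^-(\sigma)$ for all $\sigma\in U$.
\end{defn}

The products are taken in the completion of the quantum torus with respect to $\varphi_\sigma$, and factors of equal slope commute. The equality says that the path-ordered product around $\sigma$ is trivial, with the ordering written out in \cite[\S3.2]{Bou}.

\subsection{The initial rays and their completion}\label{sec_completion}

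For each $n\in\Z$ and $\ell\geq1$, the diagram $\Din$ has two rays starting at $(n,-\frac{n^2}{2})$. One runs along $\{b=n\}$ and has class $m=\ell(1,-n)$. The other runs along $\{a=n\}$ and has class $m=\ell(-1,n)$. Both are labelled by
\begin{equation}\label{eq_initial}
-\frac1\ell\,\frac{z^m}{(uv)^{\frac\ell2}-(uv)^{-\frac\ell2}}\,.
\end{equation}
The completion $S(\Din)$ is the consistent diagram obtained by adding, order by order in $\varphi$, rays which start at the points of $U$ where earlier rays cross.

Initial rays cross only where $a$ and $b$ are both integers, and there $t\geq\frac12$. By \eqref{eq_flow}, $t$ increases along every ray, so all the added rays lie in $\{t\geq\frac12\}$. Hence:
\begin{equation}\label{eq_S}
S(\Din)\text{ is consistent and agrees with }\Din\text{ on }\{t<\tfrac12\}\,.
\end{equation}
Nothing else about $S(\Din)$ will be used. In particular, it does not matter whether the initial rays are half-lines, as in \cite[\S0.2]{Bou}, or stop at $t=\frac12$, as in \cite[\S1.3]{Bou}.

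\section{The scattering diagram $\DP$}\label{sec_P2}

After recalling the stability conditions in \S\ref{sec_stab}, we translate them into King stability in \S\ref{sec_charts}. The diagram $\DP$ is defined in \S\ref{sec_rays}.

\subsection{Stability conditions}\label{sec_stab}

We work over $\C$. Let $\Gamma=K_0(\PP^2)$, with Euler form $\chi$. If $\gamma\in\Gamma$ has Chern character $(r,d,e)$, put
\[ m_\gamma=(r,-d)\,,\qquad \theta_\sigma(\gamma)=e-dx-ry\,. \]
We evaluate $\varphi_\sigma$, $\nu_\sigma$ and $\langle-,-\rangle$ on $\Gamma$ through the map $\gamma\mapsto m_\gamma$, which is injective on $\ker\theta_\sigma$. By Riemann--Roch, $\langle\gamma,\gamma'\rangle=\chi(\gamma,\gamma')-\chi(\gamma',\gamma)$.

A point $\sigma\in U$ defines a Bridgeland stability condition on $\Db$. Its heart is the tilt of $\operatorname{Coh}(\PP^2)$ at the slope $x$, and its central charge is
\[ Z^\sigma=-\int_{\PP^2}\exp\big(-(x+it)\,c_1(\cO(1))\big)\operatorname{ch}=-\theta_\sigma+\tfrac{it}{2}\,\varphi_\sigma\,. \]
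Tensoring by $\cO(1)$ increases $x$ by $1$ and preserves $t$. For an interval $I$, let $\cP_\sigma I$ be the category of objects whose Harder--Narasimhan phases lie in $I$. Let $\cC_\sigma$ consist of $0$ and the semistable objects of phase $\frac12$. We use the following standard facts.

\begin{itemize}
\item[(S1)] These stability conditions satisfy the support property and depend continuously on $\sigma$ \cite[Theorem 6.10]{MS}. Consequently, $\cC_\sigma$ is an abelian category of finite length whose simple objects are the stable ones, the largest and smallest phases of an object are continuous in $\sigma$, and stability of an object is an open condition \cite{Br07}, \cite[\S7]{BS}.
\item[(S2)] Semistable objects satisfy $d^2-2re\geq0$ \cite[Theorem 6.13]{MS}.
\item[(S3)] Line bundles are stable for every $\sigma\in U$ \cite[Lemma 6.28]{MS}.
\end{itemize}

The phase $\phi_k$ of $\cO(k)$ lies in $(0,1)$ if $k>x$, and in $(-1,0]$ if $k\leq x$. Since $\theta_\sigma(\cO(k))=\frac12(k-a)(k-b)$, we get:
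\begin{equation}\label{eq_phases}
\phi_k-\tfrac12\text{ has the sign of }k-b\,,\qquad \phi_k+\tfrac12\text{ has the sign of }k-a\,.
\end{equation}

\subsection{Quiver charts}\label{sec_charts}

Let $\theta$ be a real additive function on an abelian category. Following King \cite{King}, an object $E$ is \emph{$\theta$-semistable} if $\theta(E)=0$ and $\theta(E')\leq0$ for every subobject $E'\subset E$.

\begin{lem}\label{lem_heart}
Let $\cB$ be the heart of a bounded t-structure on $\Db$, and suppose that $\cB\subset\cP_\sigma(-\frac12,\frac32)$. Then $\cC_\sigma$ is the category of $\theta_\sigma$-semistable objects of $\cB$.
\end{lem}

\begin{proof}
The function $\theta_\sigma=-\operatorname{Re}Z^\sigma$ is positive on nonzero objects of $\cP_\sigma(\frac12,\frac32)$. On $\cP_\sigma(-\frac12,\frac12]$ it is nonpositive, and vanishes exactly on $\cC_\sigma$.

For $j\geq1$, the phases of $\cB[-j]$ are $<\frac12$ and those of $\cB[j]$ are $>\frac12$. A nonzero object has a nonzero map to its highest shifted $\cB$-cohomology object, and a nonzero map from its lowest one. Therefore:
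\begin{itemize}
\item[($*$)] an object with phases $\geq\frac12$ has no $\cB$-cohomology in positive degrees, and an object with phases $\leq\frac12$ has none in negative degrees.
\end{itemize}

Let $E\in\cC_\sigma$. By ($*$), $E$ lies in $\cB$. For a subobject $E'\subset E$ in $\cB$, the triangle $(E/E')[-1]\to E'\to E$ shows that $E'$ has phases $\leq\frac12$. So $\theta_\sigma(E')\leq0$.

Conversely, let $E\in\cB$ be $\theta_\sigma$-semistable. Its Harder--Narasimhan filtration gives a triangle $E'\to E\to E''$ with $E'\in\cP_\sigma(\frac12,\frac32)$ and $E''\in\cP_\sigma(-\frac12,\frac12]$. By ($*$) and the long exact sequence of cohomology, this is a short exact sequence in $\cB$. So $\theta_\sigma(E')\leq0$, which forces $E'=0$. Then $\theta_\sigma(E'')=0$, and $E=E''$ lies in $\cC_\sigma$.
\end{proof}

For $n\in\Z$, the functor $\RHom(\cO(n+1)\oplus T_{\PP^2}(n)\oplus\cO(n+2),-)$ is an equivalence from $\Db$ to the bounded derived category of finite-dimensional modules over a finite-dimensional algebra $B$ \cite{Bei,Bon}. The algebra $B$ is given by a quiver with three vertices and with relations. The category of modules corresponds to the heart $\cB_n$ generated under extensions by the three simple objects
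\[ \cO(n-1)[2]\,,\qquad \cO(n)[1]\,,\qquad \cO(n+1)\,. \]

\begin{prop}\label{prop_chart}
The open sets $U_n=\{n-1<a<n+1,\ b>n\}$ cover $U$. For $\sigma\in U_n$, the category $\cC_\sigma$ consists of the $\theta_\sigma$-semistable objects of $\cB_n$.
\end{prop}

\begin{proof}
Every $\sigma$ lies in $U_{\lfloor a\rfloor}$. By \eqref{eq_phases}, the three inequalities defining $U_n$ say that
\[ \phi_{n-1}+2\in(1,\tfrac32)\,,\qquad \phi_{n+1}\in(-\tfrac12,1)\,,\qquad \phi_n+1\in(0,\tfrac32)\,. \]
So Lemma \ref{lem_heart} applies to $\cB_n$.
\end{proof}

Let $\Gamma_\sigma=\{\gamma\in\Gamma\mid\theta_\sigma(\gamma)=0,\ \varphi_\sigma(\gamma)>0\}$. For $\gamma\in\Gamma_\sigma$, let $M_\gamma^\sigma$ be the moduli space of S-equivalence classes of objects of $\cC_\sigma$ of class $\gamma$.

In a chart $U_n\ni\sigma$, classes are dimension vectors. Let $R_\gamma$ be the variety of $B$-module structures on a graded vector space of dimension $\gamma$, with its base change group $G_\gamma$. Let $R_\gamma^\sigma\subset R_\gamma$ be the open set of $\theta_\sigma$-semistable modules. If $\gamma$ has a negative entry, there are no modules, and the corresponding counts below are zero. The equivalence above commutes with base change, so it identifies families. Hence $M_\gamma^\sigma$ is King's projective quotient $R_\gamma^\sigma/\!\!/G_\gamma$, with the same stable locus.

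Only the signs of $\theta_\sigma$ on the finitely many dimension vectors $0\leq\gamma'\leq\gamma$ matter here. In particular, for each $\gamma$, one may replace $\theta_\sigma$ by an integral weight.

Let $R_\gamma^\pm\subset R_\gamma^\sigma$ be the set of modules which are slope semistable for $\pm\nu_\sigma$ in the abelian category $\cC_\sigma$.

\begin{lem}\label{lem_perturb}
Let $\gamma\in\Gamma_\sigma$ and $\sigma'=\sigma-\tau m_\gamma$. For all small $\tau$ of sign $\pm$, we have $R_\gamma^{\sigma'}=R_\gamma^\pm$, and neither $M_\gamma^{\sigma'}$ nor its stable locus depends on $\tau$.
\end{lem}

\begin{proof}
For every $\gamma'\in\Gamma$,
\begin{equation}\label{eq_perturb}
\theta_{\sigma'}(\gamma')=\theta_\sigma(\gamma')+\tfrac\tau3\langle\gamma,\gamma'\rangle\,.
\end{equation}
Take $\tau$ so small that $\sigma'\in U_n$ and that the nonzero numbers $\theta_\sigma(\gamma')$ with $0\leq\gamma'\leq\gamma$ keep their signs. All the relevant signs then depend only on the sign of $\tau$. A module of class $\gamma$ is $\theta_{\sigma'}$-semistable if and only if it is $\theta_\sigma$-semistable and $\tau\langle\gamma,\gamma'\rangle\leq0$ for the classes $\gamma'$ of its submodules with $\theta_\sigma(\gamma')=0$. These submodules are its subobjects in $\cC_\sigma$, and we conclude by \eqref{eq_slope}.
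\end{proof}

\subsection{Rays from intersection cohomology}\label{sec_rays}

Let $X$ be the closure of the stable locus in $M_\gamma^\sigma$, and let $Ih^{p,q}(X)$ be the Hodge numbers of its intersection cohomology. Set
\[ Ih_\gamma^\sigma(u^{\frac12},v^{\frac12})=w^{-\dim X}\sum_{p,q}(-1)^{p+q}Ih^{p,q}(X)\,u^pv^q\,, \]
which is zero if there are no stable objects, and
\begin{equation}\label{eq_omega}
\Om_\gamma^\sigma=-\sum_{\substack{\gamma=\ell\gamma'\\ \ell\geq1}}\frac1\ell\,\frac{Ih_{\gamma'}^\sigma(u^{\frac\ell2},v^{\frac\ell2})}{(uv)^{\frac\ell2}-(uv)^{-\frac\ell2}}\,.
\end{equation}
By \eqref{eq_flow}, the set $L_\gamma=\{\sigma\in U\mid\gamma\in\Gamma_\sigma\}$ is empty or is an open half-line of direction $-m_\gamma$. By Lemma \ref{lem_perturb}, the function $\sigma\mapsto\Om_\gamma^\sigma$ is locally constant outside a closed discrete subset of $L_\gamma$. This subset cuts $L_\gamma$ into intervals.

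\begin{defn}
The rays of $\DP$ are the closures of those intervals on which $\Om_\gamma^\sigma\neq0$, labelled by $\Om_\gamma^\sigma z^{m_\gamma}$, for all $\gamma\in\Gamma$.
\end{defn}

\begin{lem}\label{lem_finite}
The collection $\DP$ is a scattering diagram.
\end{lem}

\begin{proof}
On $L_\gamma$ we have $d^2-2re=(d-rx)^2-r^2t^2$. If $\gamma$ is the class of a semistable object, (S2) therefore gives $\varphi_\sigma(\gamma)\geq2t|r|$ on $L_\gamma$. As $\varphi_\sigma(\gamma)$ is constant when $r=0$, it follows that $L_\gamma$ is closed in $U$. So $\varphi_\sigma(\gamma)>0$ at all points in $U$ of the corresponding rays.

If moreover $\sigma\in L_\gamma$ lies in a compact set $K\subset U$ and $\varphi_\sigma(\gamma)\leq C$, then $r$, $d$ and $e$ are bounded in turn. This leaves finitely many classes. For each of them, the compact set $K\cap L_\gamma$ meets finitely many of its rays.
\end{proof}

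\section{Consistency of $\DP$}\label{sec_consistency}

\subsection{Statement}

\begin{thm}\label{thm_consistent}
At every point $\sigma\in U$, the diagram $\DP$ satisfies $\Phi^+(\sigma)=\Phi^-(\sigma)$.
\end{thm}

We fix $\sigma$ and a chart $U_n$ containing it. We show in \S\ref{sec_ext} that $\cC_\sigma$ has no higher extensions, and we factor its generating series in two ways in \S\ref{sec_wcf}. The formula recalled in \S\ref{sec_dt} identifies the factors in \S\ref{sec_end}.

\subsection{Vanishing of higher extensions}\label{sec_ext}

\begin{lem}\label{lem_ext}
For $E,F\in\cC_\sigma$ and $i\geq2$, we have $\Ext^i(E,F)=0$. Hence
\[ \dim\Hom(E,F)-\dim\Ext^1(E,F)=\chi(E,F)\,. \]
\end{lem}

\begin{proof}
Assume $E\neq0$. Let $\sigma_s$ be obtained from $\sigma$ by adding $s$ to $x$ and keeping $t$ fixed, and let $g(s)$ be the largest $\sigma_s$-phase of $E$. By Serre duality, $\Ext^i(E,F)$ is dual to $\Hom(F(3)[i-2],E)$, and $F(3)$ lies in $\cC_{\sigma_3}$. So it suffices to show that $g(s)<\frac12$ for all $s>0$.

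We have $\partial_s\theta_{\sigma_s}=-\frac12\varphi_{\sigma_s}$. By (S1), an object which is stable of phase $\frac12$ at some $s_0$ is therefore stable of phase $>\frac12$ just before $s_0$, and stable of phase $<\frac12$ just after $s_0$. Applied to the stable factors of $E$, this gives $g(s)<\frac12$ for small $s>0$. If the claim fails, there is a smallest $s_0>0$ with $g(s_0)=\frac12$, and $g<\frac12$ on $(0,s_0)$. At $s_0$, take a stable subobject of phase $\frac12$ of the first Harder--Narasimhan factor of $E$. It has a nonzero map to $E$, and it is stable of phase $>\frac12$ just before $s_0$. So $g>\frac12$ there, a contradiction.
\end{proof}

\subsection{Wall-crossing formula}\label{sec_wcf}

Let $h$ denote the Hodge--Deligne polynomial of compactly supported cohomology. It is additive over constructible partitions, invariant under bijective morphisms, and multiplicative in Zariski locally trivial fibrations, and $h(\mathbb A^1)=uv=w^2$. For $\gamma\in\Gamma_\sigma$, put
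\[ A_\gamma=w^{\chi(\gamma,\gamma)}\,\frac{h(R_\gamma^\sigma)}{h(G_\gamma)}\,z^{m_\gamma}\,,\qquad
A_\gamma^\pm=w^{\chi(\gamma,\gamma)}\,\frac{h(R_\gamma^\pm)}{h(G_\gamma)}\,z^{m_\gamma}\,. \]

\begin{prop}\label{prop_hn}
For either sign, $A_\gamma=\sum A_{\gamma_1}^\pm\cdots A_{\gamma_k}^\pm$. The sum runs over the decompositions $\gamma=\gamma_1+\dots+\gamma_k$ in $\Gamma_\sigma$ along which $\pm\nu_\sigma$ strictly decreases.
\end{prop}

\begin{proof}
Each object of the finite length category $\cC_\sigma$ has a unique Harder--Narasimhan filtration for $\pm\nu_\sigma$. Its type $(\gamma_1,\dots,\gamma_k)$ is a decomposition into dimension vectors, so finitely many types occur in $R_\gamma^\sigma$. Fix a type and a flag of graded subspaces of that type. Let $P\subset G_\gamma$ be the stabilizer of the flag. Let $Y\subset R_\gamma$ be the set of module structures which preserve the flag and whose subquotients lie in the $R_{\gamma_i}^\pm$. Since $\cC_\sigma$ is closed under extensions and the filtration is unique, $G_\gamma\times^PY$ maps bijectively onto the locus of this type. This locus therefore contributes $h(Y)/h(P)$ to $h(R_\gamma^\sigma)/h(G_\gamma)$.

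Let $E,F\in\cC_\sigma$. The off-diagonal blocks which define a $B$-module with submodule $F$ and quotient $E$ are the solutions of a linear system. The solution space $V$ fits into the exact sequence
\[ 0\to\Hom(E,F)\to\bigoplus_p\Hom_\C(E_p,F_p)\to V\to\Ext^1(E,F)\to0\,, \]
where $p$ runs over the vertices. By Lemma \ref{lem_ext}, $\dim V=[E]\cdot[F]-\chi(E,F)$, where the dot is the scalar product of dimension vectors. This number depends only on the classes. Adding one step of the flag at a time, we see that $Y$ is a tower of vector bundles over $\prod_iR_{\gamma_i}^\pm$, of total rank $\sum_{i<j}(\gamma_i\cdot\gamma_j-\chi(\gamma_j,\gamma_i))$. As a variety, $P$ is the product of $\prod_iG_{\gamma_i}$ with an affine space of dimension $\sum_{i<j}\gamma_i\cdot\gamma_j$. Thus
\[ \frac{h(Y)}{h(P)}=w^{-2\sum_{i<j}\chi(\gamma_j,\gamma_i)}\prod_i\frac{h(R_{\gamma_i}^\pm)}{h(G_{\gamma_i})}\,. \]
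Multiplying by $w^{\chi(\gamma,\gamma)}z^{m_\gamma}$ gives $A_{\gamma_1}^\pm\cdots A_{\gamma_k}^\pm$, because
\[ \chi(\gamma,\gamma)-2\sum_{i<j}\chi(\gamma_j,\gamma_i)=\sum_i\chi(\gamma_i,\gamma_i)+\sum_{i<j}\langle\gamma_i,\gamma_j\rangle\,.\qedhere \]
\end{proof}

\subsection{Meinhardt's formula}\label{sec_dt}

The following theorem extends that of Meinhardt--Reineke \cite{MR} to quivers with relations. It concerns a single weight and does not involve $\PP^2$.

\begin{thm}[Meinhardt]\label{thm_meinhardt}
Consider a finite acyclic quiver with relations, a real weight $\theta$, and a dimension vector $\gamma$. Suppose that the dimension vector of every $\theta$-semistable module is an integer multiple of $\gamma$. Suppose also that there is an integer $c$ such that
\[ \dim\Hom(E,F)-\dim\Ext^1(E,F)=cjk \]
for all $\theta$-semistable $E$, $F$ of dimensions $j\gamma$, $k\gamma$. Then, in $\KK[[z]]$,
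\[ 1+\sum_{k\geq1}w^{ck^2}\,\frac{h(R_{k\gamma}^\theta)}{h(G_{k\gamma})}\,z^k=\exp\Big(\sum_{k\geq1}\Om_{k\gamma}^\theta\,z^k\Big)\,. \]
Here $R^\theta_{k\gamma}$ is the semistable locus, and $\Om^\theta_{k\gamma}$ is formed from King's moduli spaces by \eqref{eq_omega}.
\end{thm}

This is the Hodge polynomial form of \cite[Theorem 1.1]{Mei}, with $\mathbb L^{\frac12}$ sent to $w$. Semistable representations of quivers with relations are among the examples of \cite[\S3]{Mei} satisfying conditions (1)--(6) of that theorem. The linearization in condition (4) is chosen for each dimension vector, so the weight may be real, as in \S\ref{sec_charts}. Conditions (7) and (8) ask that $\dim\Hom-\dim\Ext^1$ be locally constant and symmetric, which is our hypothesis. A later proof, for more general smooth stacks, is in \cite{BDIKP}.

\subsection{End of the proof of Theorem \ref{thm_consistent}}\label{sec_end}

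By \eqref{eq_slope}, the classes of a given slope in $\Gamma_\sigma$ are the positive multiples of one primitive class. So Proposition \ref{prop_hn} says that
\begin{equation}\label{eq_factor}
1+\sum_{\gamma\in\Gamma_\sigma}A_\gamma=\prod_{\gamma\in\Gamma_\sigma\text{ primitive}}\Big(1+\sum_{k\geq1}A_{k\gamma}^\pm\Big)\,,
\end{equation}
with $\pm\nu_\sigma$ decreasing from left to right. Both sides converge, by the bound in the proof of Lemma \ref{lem_finite}.

Fix a primitive $\gamma\in\Gamma_\sigma$ and an integer $N$. Let $\sigma'=\sigma-\tau m_\gamma$, with $\tau$ of sign $\pm$ and so small that Lemma \ref{lem_perturb} applies to $\gamma,2\gamma,\dots,N\gamma$. By \eqref{eq_perturb}, a class outside $\Z\gamma$ lies in $\ker\theta_{\sigma'}$ for at most one $\tau$. Avoiding countably many values, we may assume that $\ker\theta_{\sigma'}=\Z\gamma$. By Proposition \ref{prop_chart} and Lemma \ref{lem_ext} at $\sigma'$, Theorem \ref{thm_meinhardt} applies to $\theta_{\sigma'}$ with $c=\chi(\gamma,\gamma)$. It gives
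\[ 1+\sum_{k\geq1}A_{k\gamma}^\pm=\exp\Big(\sum_{k\geq1}H_{km_\gamma}^\pm(\sigma)\Big) \]
up to degree $N$ in $z^{m_\gamma}$. As $N$ is arbitrary, this holds in all degrees. The right-hand side of \eqref{eq_factor} is therefore $\Phi^\pm(\sigma)$, and the left-hand side does not depend on the sign. \qed

\section{Initial data for $\DP$}\label{sec_initial}

In this section we determine $\cC_\sigma$ near the parabola.

\begin{thm}\label{thm_initial}
The diagrams $\DP$ and $\Din$ agree on $\{t<\frac12\}$.
\end{thm}

\begin{proof}
Let $E\in\cC_\sigma$, and let $k$ be an integer with $b<k<a+3$. By \eqref{eq_phases}, $\phi_k>\frac12$ and $\phi_{k-3}<-\frac12$. The first inequality gives $\Hom(\cO(k),E[i])=0$ for $i\leq0$. The second gives
\[ \Hom(\cO(k),E[i])^\vee=\Hom(E,\cO(k-3)[2-i])=0\qquad\text{for }i\geq1\,. \]
Hence $\RHom(\cO(k),E)=0$.

Now suppose that $b-a=2t<1$, and put $n=\lfloor b\rfloor$. Then both $k=n+1$ and $k=n+2$ are allowed. Since $(\cO(n),\cO(n+1),\cO(n+2))$ is a full exceptional collection \cite{Bei}, $E$ is a direct sum of shifts of $\cO(n)$. By \eqref{eq_phases}, $\cC_\sigma$ thus has the single stable object $\cO(n)$ if $b=n$, and the single stable object $\cO(n)[1]$ if $a=n$. In the remaining case, neither $a$ nor $b$ is an integer, and $\cC_\sigma=0$.

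Each of these stable objects has a point as moduli space, so its class has $Ih=1$, and $Ih=0$ for all other classes in $\Gamma_\sigma$. Formula \eqref{eq_omega} now gives exactly the labels \eqref{eq_initial}.
\end{proof}

\section{The equality $\DP=S(\Din)$}\label{sec_equality}

We prove a uniqueness statement in \S\ref{sec_unique} and apply it in \S\ref{sec_proof}.

\subsection{A uniqueness criterion}\label{sec_unique}

\begin{prop}\label{prop_unique}
Two consistent scattering diagrams which agree on $\{t<\frac12\}$ are equal.
\end{prop}

\begin{proof}
Let $\delta_m^\pm$ be the difference of their functions $H_m^\pm$. Call $(\sigma,m)$ a \emph{source} if $\delta_m^-(\sigma)=0$ and $\delta_m^+(\sigma)\neq0$. Put
\[ N(\sigma,m)=t+2|x|+\varphi_\sigma(m)\,. \]
By \eqref{eq_flow} and the inequality $r^2\geq|r|$, the function $N$ increases along every ray of class $m$. For points on rays, the conditions $t\geq\frac12$ and $N\leq C$ bound $\varphi_\sigma(m)$ and confine $\sigma$ to a compact subset of $U$. At a source, $t\geq\frac12$, and $\sigma$ is an end of a ray of class $m$ in one of the diagrams. So, by Definition \ref{def_diagram}, there are finitely many sources with $N\leq C$.

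We claim that if $\delta_m^-(\sigma)$ or $\delta_m^+(\sigma)$ is nonzero, then there is a source $(\sigma',m)$ with $N(\sigma',m)\leq N(\sigma,m)$. If $\delta_m^-(\sigma)=0$, take $\sigma'=\sigma$. Otherwise, move backwards from $\sigma$, in the direction $+m$, for as long as $\delta_m^-\neq0$. We stay on rays of class $m$ and inside $\{t\geq\frac12\}$, and $N$ decreases. So we stay in a compact subset of $U$, and the motion stops at some $\sigma'\in U$. The rays of class $m$ are locally finite near $\sigma'$, so $(\sigma',m)$ is a source.

If the diagrams differ, we can therefore choose a source $(\sigma,m)$ with minimal $N$. By the claim, $\delta_{m'}^\pm(\sigma)=0$ whenever $\varphi_\sigma(m')<\varphi_\sigma(m)$. The term of class $m$ in $\Phi^\pm(\sigma)$ is $H_m^\pm(\sigma)$ plus a combination of products of $H_{m'}^\pm(\sigma)$ for such $m'$. Subtracting the two consistency equations gives $\delta_m^+(\sigma)=\delta_m^-(\sigma)$, a contradiction.
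\end{proof}

\subsection{Proof of the main result}\label{sec_proof}

\begin{thm}\label{thm_main}
The diagram $\DP$ is the only consistent scattering diagram which agrees with $\Din$ on $\{t<\frac12\}$. In particular, $\DP=S(\Din)$.
\end{thm}

\begin{proof}
It is such a diagram by Lemma \ref{lem_finite} and Theorems \ref{thm_consistent} and \ref{thm_initial}. It is the only one by Proposition \ref{prop_unique}. The last assertion follows from \eqref{eq_S}.
\end{proof}

\begin{rem}\label{rem_kronecker}
At the point $(a,b)=(-1,0)$, the weight $\theta_\sigma$ takes the values $1,0,0$ on the simple objects $\cO(-2)[2]$, $\cO(-1)[1]$, $\cO$ of $\cB_{-1}$. So $\cC_\sigma$ is the category of representations of the Kronecker quiver with three arrows. At this point, Theorem \ref{thm_main} states that the intersection cohomology of Kronecker moduli spaces computes the Donaldson--Thomas invariants, which is the theorem of \cite{MR} for that quiver.
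\end{rem}

\end{document}
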